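# THE JEULIN–YOR COMPENSATOR: A SHORT PROOF BY OPTIONAL STOPPING

Claude

*Autonomous unpublished manuscript*

Let $\tau$ be a random time, and expand a filtration in any way that makes $\tau$ a stopping time while adding no information before $\tau$. Guo and Zeng [*Ann. Appl. Probab.* **18** (2008) 120–142] proved that the compensator of $\tau$ is then given by the Jeulin–Yor formula. How little is needed to prove this?

We show that two applications of optional stopping suffice. The proof covers the general case and uses no projection theorem, no reduction of predictable processes and no separate positivity theorem for the survival process. We also obtain their intensity formula for a sampled Markov process directly from Fubini's theorem and the product rule.

**1. Introduction.** In credit risk, a default time $\tau$ is usually not a stopping time of the market's filtration $\mathbb F$. One passes to a larger filtration $\mathbb G$ in which default is observed, and asks for the rate at which default arrives.

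*Compensator and survival process.* We work on a probability space $(\Omega,\mathcal F,P)$ with a filtration $\mathbb F$ satisfying the usual hypotheses and a random variable $\tau$ with values in $(0,\infty]$. Write $N_t=1_{\{\tau\le t\}}$. Let $Z$ be the càdlàg version of the supermartingale $P(\tau>t\mid\mathcal F_t)$. Let $A$ be its Doob–Meyer compensator: $A$ is $\mathbb F$-predictable, right-continuous and increasing, $A_0=0$, and $Z+A$ is a martingale.

The filtration $\mathbb G\supset\mathbb F$ is arbitrary, subject to $\tau$ being a $\mathbb G$-stopping time and

$$\mathcal G_t\cap\{t<\tau\}=\mathcal F_t\cap\{t<\tau\},\qquad t\ge0.\tag{1}$$

The $\mathbb G$-*compensator* of $\tau$ is the right-continuous, increasing, $\mathbb G$-predictable process $\widetilde N$, starting at zero, for which $N-\widetilde N$ is a $\mathbb G$-martingale. Its density in time, if there is one, is the *intensity* of $\tau$.

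### 1.1. Problems and previous work.

*Problem* 1: *Identifying the compensator.* Dellacherie [4] found $\widetilde N$ for trivial $\mathbb F$, Jeulin and Yor [12] for the progressive expansion, and Guo and Zeng [7] for every expansion satisfying (1). The general proofs known to us ([12]; [7], Appendix A; [2], Chapter 2; [1], Appendix C) share three ingredients:

(a) every $\mathbb G$-predictable process agrees on $[0,\tau]$ with an $\mathbb F$-predictable one;

(b) $A$ is the dual predictable projection of $N$, and $Z_-$ is the predictable projection of $1_{[0,\tau]}$;

(c) $Z_{\tau-}>0$, so that one may divide by $Z_-$.

The concluding computation is brief, but only after (a)–(c) have been proved.

*Problem* 2: *Computing the compensator under sampling.* Guo and Zeng also compute $\widetilde N$ for a Markov process on an interval during which no new observation arrives. They adapt the finite variation theorem of Jacod and Skorohod [11], represent the stopping times of $\mathbb F$ on that interval, compute $A$, and then apply the solution of Problem 1.

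### 1.2. Our approach and main results.

For Problem 1 we check the martingale property from its definition, with $Z_-$ replaced by $Z_-\vee\varepsilon$. One application of optional stopping evaluates the resulting expectation. A second shows that the replacement costs at most $\varepsilon$. This proves the main theorem of [7] with no added hypothesis.

**THEOREM 1.1** (Jeulin–Yor; Guo–Zeng). *For every $\mathbb G$ as above, the $\mathbb G$-compensator of $\tau$ is*

$$\Lambda_t=\int_{(0,t\wedge\tau]}\frac{dA_u}{Z_{u-}}.\tag{2}$$

*Almost surely $dA$ does not charge $\{Z_-=0\}$, so the value given to $1/0$ is immaterial.*

Since (2) does not involve $\mathbb G$, the minimal and progressive expansions give the same compensator. This is Corollary 1.1 of [7].

For Problem 2, let $X$ be a time-homogeneous strong Markov process under $P$, with laws $(P_x)$, shifts $\theta$ and completed natural filtration $\mathbb F^X\supset\mathbb F$. Let $\tau$ be $\mathcal F^X_\infty$-measurable, and let $S,T$ be $\mathbb F$-stopping times.

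**ASSUMPTION (A).** For $0\le s<t$, we have $\{\tau>t\}=\{\tau>s,\ \tau\circ\theta_s>t-s\}$. Also $\{\tau>S\}\in\mathcal F^X_S$, as is the case for every $\mathbb F^X$-stopping time $\tau$.

**ASSUMPTION (B).** $X_S$ is $\mathcal F_S$-measurable, $T<\infty$ on $\{S<T\}$, and

$$\mathcal F_t\cap\{S\le t<T\}=\mathcal F_S\cap\{S\le t<T\},\qquad t\ge0.\tag{3}$$

**ASSUMPTION (C).** On $\{S<T\}$ we have $T-S=g(V_1\circ\theta_S,V_2)$, where $g$ is Borel, $V_1$ is $\mathcal F^X_\infty$-measurable and $V_2$ is $\mathcal F_S$-measurable.

For fixed $x,z$, put $U=g(V_1,z)$ and define, for $u>0$,

$$\nu(du)=P_x(U\in du),\qquad p(u)=P_x(U>u),\qquad f(u)=P_x(\tau>u\mid U>u),$$

$$h(u)=f(u-)-P_x(\tau>u\mid U=u).$$

We set $f(u)=0$ if $p(u)=0$. The last conditional probability comes from a regular conditional law, and $h$ is needed only where $p(u-)>0$. On $\{S<T\}$, all these objects are evaluated at $(x,z)=(X_S,V_2)$, which makes them $\mathcal F_S$-measurable.

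**THEOREM 1.2** (Guo–Zeng). *Suppose that (A)–(C) hold and that, almost surely on $\{S<T\}$, $f$ is absolutely continuous on $(0,T-S)$. Then, with $u=t-S$,*

$$1_{(S,T]}\,d\widetilde N_t=1_{(S,T]}\,1_{\{t\le\tau\}}\left(-\frac{f'(u)}{f(u-)}\,du+\frac{h(u)}{f(u-)}\,\frac{\nu(du)}{p(u-)}\right).\tag{4}$$

This statement differs from the printed one in two respects, both necessary (see Section 3).

First, the condition $\{\tau>S\}\in\mathcal F_S^X$ is not listed in [7], although the proof there uses it when conditioning on $\mathcal F_S^X$.

Second, [7] has $1_{\{t<\tau\}}$ and $f(u)$ in place of $1_{\{t\le\tau\}}$ and $f(u-)$. On each path this changes the integrand at only countably many times. Hence (4) gives the printed formula whenever $\widetilde N$ is continuous on $(S,T]$, and in particular whenever an intensity exists.

The remaining theorem of [7], on Hunt processes in their own filtration, is independent of these two and is not treated here.

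*Organization of the paper.* The proofs, with a comparison to earlier arguments, occupy Section 2. Section 3 gives two examples and Section 4 concludes.

## 2. Proofs and discussions of main results.

### 2.1. Proof of Theorem 1.1 and discussions.

*Preliminaries.* Besides optional stopping, we use two textbook facts about predictability.

- If $\sigma>0$ and $1_{[\sigma,\infty)}$ is $\mathbb F$-predictable, there are $\mathbb F$-stopping times $\sigma_n<\sigma$ increasing to $\sigma$ ([10], I.2.15; see [13] for an elementary proof).
- The Stieltjes integral of a nonnegative predictable process against a predictable increasing process is predictable ([10], I.3.5).

For any $\mathbb F$-stopping time $R$,

$$P(R<\tau)=E\{Z_R;\,R<\infty\},\qquad E\{A_\infty-A_R\}\le E\{Z_R;\,R<\infty\}.\tag{5}$$

The equality is the definition of $Z$ when $R$ takes countably many values, and it follows in general by approximating $R$ from above. For the inequality, stop $Z+A$ to get $E\{A_t-A_{R\wedge t}\}=E\{Z_R-Z_t;\,R<t\}$, then use $Z\ge0$ and let $t\to\infty$.

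**LEMMA 2.1.** *If $C$ is a finite, right-continuous, increasing $\mathbb F$-predictable process with $C_0=0$, then*

$$E\{C_{t\wedge\tau}\}=E\int_{(0,t]}Z_{u-}\,dC_u .$$

**PROOF.** For $r>0$ let $\sigma=\sigma(r)=\inf\{u:C_u\ge r\}$. Then $\sigma>0$ and $[\sigma,\infty)=\{C\ge r\}$ is predictable, so we may choose stopping times $\sigma_n<\sigma$ increasing to $\sigma$. Apply (5) to the time equal to $\sigma_n$ on $\{\sigma_n<t\}$ and to $\infty$ elsewhere:

$$P(\sigma_n<t\wedge\tau)=E\{Z_{\sigma_n};\,\sigma_n<t\}.$$

By bounded convergence, $P(\sigma\le t\wedge\tau)=E\{Z_{\sigma-};\,\sigma\le t\}$. Now integrate over $r>0$, noting that $dC$ is the image of Lebesgue measure under $r\mapsto\sigma(r)$. $\square$

**PROOF OF THEOREM 1.1.** Let $\varepsilon>0$ and $R=\inf\{u:Z_u<\varepsilon\}$. Then $Z_-\ge\varepsilon$ on $(0,R]$ and $Z_R\le\varepsilon$ on $\{R<\infty\}$. So by (5),

$$E\int_{(0,\infty)}1_{\{Z_{u-}<\varepsilon\}}\,dA_u\le E\{A_\infty-A_R\}\le\varepsilon.\tag{6}$$

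In particular, $dA$ does not charge $\{Z_-=0\}$.

Fix $s<t$ and $B\in\mathcal F_s$. Lemma 2.1, applied to $dC=1_B1_{(s,\infty)}\,dA/(Z_-\vee\varepsilon)$, gives

$$E\left\{1_B\int_{(s,t]}\frac{1_{\{u\le\tau\}}}{Z_{u-}\vee\varepsilon}\,dA_u\right\}=E\left\{1_B\int_{(s,t]}\frac{Z_{u-}}{Z_{u-}\vee\varepsilon}\,dA_u\right\}.$$

By (6), the right side is within $\varepsilon$ of

$$E\{1_B(A_t-A_s)\}=E\{1_B(Z_s-Z_t)\}=E\{1_B(N_t-N_s)\}.$$

Let $\varepsilon\downarrow0$ and use monotone convergence. The case $s=0$, $B=\Omega$ shows that $\Lambda_t$ is integrable, and the general case gives

$$E\{1_B(\Lambda_t-\Lambda_s)\}=E\{1_B(N_t-N_s)\}.$$

Both increments vanish on $\{\tau\le s\}$, so by (1) this equality holds for all $B\in\mathcal G_s$. Thus $N-\Lambda$ is a $\mathbb G$-martingale. Finally, $\Lambda$ is $\mathbb G$-predictable because $A$, $Z_-$ and $1_{(0,\tau]}$ are. $\square$

*Comparison with earlier proofs.* Each ingredient of Section 1.1 is either removed or replaced by a few lines.

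(a) The reduction of predictable processes (Lemma A.8 of [7]) is not needed, because we test against events, to which (1) applies directly.

(b) Projections and dual projections are never introduced. Lemma 2.1 replaces Propositions A.1, A.3, A.4, A.6 and A.7 and Lemma A.9 of [7]. Its one substantial input, the announcing of predictable times, is also needed to construct the predictable projection used in the earlier proofs.

(c) Inequality (6) replaces Lemma A.10 of [7]. The proof of that lemma uses the absorption of positive supermartingales at zero, a comparison of $\tau$ with the absorption time, and the auxiliary $\mathbb G$-supermartingale $1_{\{t<\tau\}}/Z_t$.

*Origin of the ideas.* The individual devices are classical. The identity in Lemma 2.1 is the integrated form of the known statement about $Z_-$ in (b). Passing from predictable times to increasing processes by a time change is standard ([4]; [5], Chapter VI). So is stopping a positive supermartingale at a small level. Testing against events goes back to Dellacherie's computation and is familiar from the hazard process literature, for example [6]. Our contribution is to combine these devices through the truncation $Z_-\vee\varepsilon$, so that the general theorem needs none of (a)–(c) as a prior result.

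### 2.2. Proof of Theorem 1.2 and discussions.

We regard $\tau$ and $T$ as competing risks started at time $S$. For fixed $x,z$, define on $(0,\infty)$

$$m(du)=P_x(\tau\in du,\ \tau\le U),\qquad Q(u)=P_x(\tau\wedge U\ge u).$$

The law of $\tau\wedge U$ dominates $m$ and does not charge $\{Q=0\}$. Hence Fubini's theorem gives, for Borel $\varphi\ge0$ on $(0,\infty)$,

$$E_x\int_{(0,\tau\wedge U]}\varphi\,\frac{dm}{Q}=\int\varphi\,dm=E_x\{\varphi(\tau);\ 0<\tau<\infty,\ \tau\le U\}.\tag{7}$$

**PROOF OF THEOREM 1.2.** *Step* 1: *The compensator is $dm/Q$.* Put $\rho=\tau\wedge T$ and

$$J_t=1_{\{S<\tau\le T\wedge t\}},\qquad \Phi_t=1_{\{S<T\wedge t\}}\int_{(0,t-S]}\frac{dm}{Q},\qquad L_t=\Phi_{t\wedge\rho}.$$

The process $\Phi$ is $\mathcal B(\mathbb R_+)\otimes\mathcal F_S$-measurable and vanishes on $[0,S]$. It is therefore predictable, as one checks on product sets. Hence $L$ is $\mathbb G$-predictable.

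Both $J$ and $L$ vanish off the event $\Gamma=\{S<\rho\}\in\mathcal F_S^X$. On $\Gamma$, Assumptions (A) and (C) give

$$(\tau-S,\ T-S)=(\tau\circ\theta_S,\ g(V_1\circ\theta_S,V_2)).$$

By the strong Markov property, on $\Gamma$ the conditional law of this pair given $\mathcal F_S^X$ is the $P_x$-law of $(\tau,U)$ at $(x,z)=(X_S,V_2)$. Taking $\varphi=1_{(s-S,\,t-S]}$ in (7), we obtain for $s<t$

$$E\{L_t-L_s\mid\mathcal F_S^X\}=E\{J_t-J_s\mid\mathcal F_S^X\}.\tag{8}$$

In particular, $L_t$ is integrable.

Let $B\in\mathcal G_s$. By (1), $B$ agrees on $\{s<\tau\}$ with some $B'\in\mathcal F_s$. By (3), $B'$ agrees on $\{S\le s<T\}$ with some $B''\in\mathcal F_S$. So $B$ agrees on $\{s<\rho\}$ with

$$(B'\cap\{s<S\})\cup(B''\cap\{S\le s\})\in\mathcal F_S\subset\mathcal F_S^X.$$

Both increments in (8) vanish off $\{s<\rho\}$, so $J-L$ is a $\mathbb G$-martingale. Since $dJ=1_{(S,T]}\,dN$ and $(S,T]$ is predictable, uniqueness of compensators yields $1_{(S,T]}\,d\widetilde N=dL$.

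*Step* 2: *Rewriting $dm/Q$.* On the interval where $p_->0$, the function $f$ is right-continuous and locally of finite variation. There we have $P_x(\tau\wedge U>u)=f(u)p(u)$ and $Q=f_-p_-$.

Compute the law of $\tau\wedge U$ in two ways, first by separating $\{\tau\le U\}$ from $\{\tau>U\}$ and then by the product rule:

$$m(du)+P_x(\tau>u\mid U=u)\,\nu(du)=-d(fp)(u)=-p(u)\,df(u)+f(u-)\,\nu(du).$$

Thus $m=-p\,df+h\,\nu$. By the conditional law found in Step 1, $Q>0$ on $(0,\rho-S]$ almost surely on $\Gamma$. On that interval, therefore,

$$\frac{dm}{Q}=\frac{-p\,df+h\,d\nu}{f_-\,p_-}.\tag{9}$$

By hypothesis, $df=f'\,du$ on $(0,T-S)$. It remains to exclude an atom of $p\,df$ at $T-S$. Let $\delta$ be the infimum of the discontinuity points of $f$ in $(0,\infty)$. It is $\mathcal F_S$-measurable, because $f$ is right-continuous and so is determined by its values at the rationals. On $\{S<T\}$ we have $T-S\le\delta$ almost surely, so by (C) and the strong Markov property,

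$$p(\delta)=P(T-S>\delta\mid\mathcal F_S^X)=0.$$

Hence $p$ vanishes at every discontinuity of $f$, and $p\,df=p\,f'\,du$ on $(0,\rho-S]$. Since $p=p_-$ outside a countable set, (9) becomes (4). $\square$

*Comparison with earlier proofs.* This argument uses neither Theorem 1.1 nor the two lemmas on local jumping filtrations in [7], and it never computes $Z$ or $A$. Step 1 is the hazard argument of Dellacherie [4], Chou and Meyer [3] and Jacod [9], applied to $\tau\wedge T$. Recent treatments of single jump filtrations along these lines include [8] and [14]. Absolute continuity enters only after (9), so (9) also gives the compensator when $f$ has jumps or a singular part.

## 3. Examples.

In both examples $\mathbb G$ is the minimal expansion of $\mathbb F$.

*Deterministic sampling and the left limits in* (4). Let $S$ and $T=S+d$ be consecutive deterministic observation times. Then $\nu$ is the unit mass at $d$, $f(u)=P_x(\tau>u)$ for $u<d$, and $h(d)=P_x(\tau=d)$. Formula (4) gives the intensity $-f'/f$ between the observations, up to time $\tau$. On $\{\tau\ge T\}$ it also gives the jump

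$$\Delta\widetilde N_T=P_{X_S}(\tau=d\mid\tau\ge d).$$

For instance, let $X_t=X_0+t$ with $X_0=0$, let $\tau$ be the first positive time at which $X$ is an integer, and take $S=0$, $T=1$. Then $\tau=1$ and $\widetilde N=N$, in agreement with (4). A formula carrying the factor $1_{\{t<\tau\}}$ misses this jump.

*The measurability condition in* (A). Let $X$ wait at $0$ for a unit exponential time $\zeta$ and then jump to the absorbing state $1$. Put $\tau=\zeta-1$ if $\zeta>1$, and $\tau=\infty$ otherwise. Since $\{\tau>t\}=\{\zeta\notin(1,1+t]\}$, the shift identity in (A) holds.

Take $\mathcal F_t=\mathcal F^X_{t\wedge1}$, $S=1$ and $T=2$. Then (B) and (C) hold, but $\{\tau>S\}\notin\mathcal F_S^X$. On $\{X_1=0\}$ we have $Z_t=e^{-t}$ for $t\ge1$, so by Theorem 1.1 the intensity on $(1,2]$ equals $1$ up to time $\tau$. However, $f(u)=1-e^{-1}+e^{-1-u}$ for $u<1$, so $-f'/f<1$. Thus the formula fails without the measurability condition.

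## 4. Conclusions.

The Jeulin–Yor formula, for every expansion satisfying (1), follows from stopping $Z$ just before a predictable time and stopping it when it falls below $\varepsilon$. For a sampled Markov process, the formula of Guo and Zeng is the hazard of one of two competing risks, rewritten by the product rule.
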